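\documentclass[a4paper]{article}

\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\e}{\varepsilon}
\newcommand{\Sig}{\Sigma}
\newcommand{\sse}{\subseteq}
\newcommand{\ti}{\tilde}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\Pre}{Pre}
\DeclareMathOperator{\Suf}{Suf}

\begin{document}

\title{A Short Proof that It Is Decidable Whether\\
a Regular Language Is a Splicing Language}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Splicing is an operation on words that models the cutting and rejoining of DNA
molecules. Finite splicing systems generate only regular languages, but not all
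of them. Kari and Kopecki proved that one can decide which ones: a splicing
language whose syntactic monoid has $m$ elements is generated by axioms and
rules of length $\Oh(m^2)$. We give a short, self-contained proof of their
theorem, both for classical splicing and for Pixton's variant. We pump disjoint
blocks of a word independently and argue by induction on a derivation of the
pumped word. The resulting length bounds lie within the original ones for every
$m$. They are $\Oh(m\log m)$ for classical splicing and $\Oh(m)$ for Pixton's
variant.
\end{abstract}

\section{Introduction}

Restriction enzymes cut DNA molecules at specific patterns, and a ligase can
join a fragment of one molecule to a fragment of another. Head~\cite{Head87}
turned this process into an operation on words, called \emph{splicing}. In the
now classical formulation of P\u{a}un~\cite{Paun96}, a \emph{rule} is a
quadruple of words $(e,c;d,f)$. It cuts one word between the parts of a factor
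$ec$, cuts another between the parts of a factor $df$, and joins the left piece
of the first to the right piece of the second:
\[
  (x_1e\mid cy_1,\;\; x_2d\mid fy_2)\ \vdash\ x_1e\mid fy_2 .
\]
A \emph{splicing system} has finitely many initial words, its \emph{axioms},
and finitely many rules. The words that can be built from the axioms by
repeated splicing form a \emph{splicing language}.

\begin{example}
Take the axiom $ab$ and the rule $(ab,\e;\e,ab)$, where $\e$ is the empty word.
The rule joins a prefix ending in $ab$ to a suffix beginning with $ab$, so the
system generates $(ab)^+$.
\end{example}

Splicing languages are regular, by a theorem of Culik~II and
Harju~\cite{CulikH91}. Pixton~\cite{Pixton96} gave another proof, which covers
a more general type of rule. The converse fails, for instance for
$(aa)^*$~\cite{Gatterdam89}. Work on the gap between the two classes first
concentrated on \emph{reflexive} systems. Their languages were characterized by
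Bonizzoni, De~Felice, and Zizza~\cite{BonizzoniFZ05}, and Goode, Head, and
Pixton~\cite{HeadPG02,GoodeP07} showed how to recognize them among the regular
languages. See~\cite{Survey} for a survey.

The general decision problem was solved by Kari and Kopecki~\cite{KK}. They
proved that a splicing language $L$ with a syntactic monoid of size $m$ is
generated by its words of length less than $m^2+6m$, together with all rules
that preserve $L$ and whose four components are shorter than $m^2+10m$, $2m$,
$2m$, and $m^2+10m$. They proved an analogous theorem for Pixton's rules. In
either case a single candidate system has to be compared with $L$. Theirs is
the only proof we know of. It uses an algorithm that pumps possibly overlapping
occurrences of a factor, a normal form for series of splicings, and two
separate reductions, one of which descends through the rule components in
length-lexicographic order.

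In this paper we prove both theorems without these tools, and with smaller
bounds (Theorems~\ref{thm:pixton} and~\ref{thm:classical}). We divide a word
into \emph{disjoint} blocks and replace each block by a very long equivalent
word. A rule of the unknown generating system then sees at most two blocks on
either side of its cut, so it can be imitated by a short rule. For Pixton's
variant this is the entire proof. The classical case needs two more
observations. First, a block can be pumped in a way compatible with all its
cuts once it has length $\Oh(m\log m)$; this follows by counting
factorizations. Second, a part of a word that is later cut off need not be
reproduced, and a suitable substitute is enough. Building this into the
induction hypothesis makes it unnecessary to rearrange derivations.

Several ideas are taken from earlier work. The plan of pumping a word, following
a derivation of the result, and pumping down again is that of~\cite{KK}. So are
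the two-sided form of pumping and the use of unpumped margins in an induction on
length. The syntactic monoid and simultaneous pumping were applied to splicing
by Goode and Pixton~\cite{GoodeP07}, and the elementary modifications of rules
that we use appear in~\cite{GoodeP07,KK}. We prove all the facts of this kind
that we need. The only result we quote is the effective regularity of splicing
languages, on which \cite{KK} relies as well.

Section~\ref{sec:notation} fixes notation and contains the pumping lemmas.
Section~\ref{sec:pixton} treats Pixton's variant, where the method is easiest to
see, and Section~\ref{sec:classical} treats classical splicing. Decidability is
derived in Section~\ref{sec:decidability}.

\section{Notation and Preliminaries}\label{sec:notation}

All words are over a finite alphabet $\Sig$. The length of $w$ is $\abs w$, and
$\Sig^{<m}$ and $\Sig^{\le m}$ are the sets of words of length less than $m$
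and at most $m$. Prefixes, suffixes, and factors may be empty.

Throughout, $L$ is a regular language. Its \emph{syntactic congruence} is
defined by
\[
  u\sim v \quad\text{if and only if}\quad
  (xuy\in L\iff xvy\in L)\ \text{ for all words } x,y .
\]
The finitely many congruence classes form the \emph{syntactic monoid} $M_L$,
and we always write $m=\abs{M_L}$. For each word $u$ we fix a shortest word
$\hat u$ congruent to $u$; in particular $\hat\e=\e$. We also put
\[
  \Pre(u)=\{x \mid xuy\in L\text{ for some }y\},\qquad
  \Suf(u)=\{y \mid xuy\in L\text{ for some }x\}.
\]
These two sets depend only on the class of $u$.

\begin{lemma}\label{lem:one-sided}
For every word $u$ we have $\abs{\hat u}<m$. If $\abs u\ge m$, then $u$ is
congruent to arbitrarily long words.
\end{lemma}

\begin{proof}
A word $u$ with $\abs u\ge m$ has two distinct congruent prefixes. So
$u=\alpha\beta\gamma$ with $\beta\neq\e$ and $\alpha\sim\alpha\beta$, and
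$u\sim\alpha\beta^j\gamma$ for all $j\ge0$. Taking $j=0$ gives the first claim,
and taking $j$ large gives the second.
\end{proof}

\subsection{Pumping a Block}

For classical splicing we need to pump a word so that every cut of the result
corresponds to a cut of the original. We fix the numbers
\begin{equation}\label{eq:n}
  k=\max\{1,\lceil\log_2 m\rceil\}\qquad\text{and}\qquad n=2km .
\end{equation}
The factorization $\alpha\beta\gamma$ in the next proof is the one that
\cite[Lemma~2.1]{KK} provides for words of length $m^2$. There it is found by
counting factorizations into two parts; we use $k+1$ parts.

\begin{lemma}\label{lem:block}
Let $b$ be a word of length $n$ and let $N\ge1$. There is a word $\ti b\sim b$
with $\abs{\ti b}\ge N$ such that for every factorization $\ti b=\ti b'\ti b''$
there is a factorization $b=b'b''$ with $b'\sim\ti b'$ and $b''\sim\ti b''$.
\end{lemma}

\begin{proof}
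The number of factorizations of $b$ into $k+1$ possibly empty parts is
\[
  \binom{n+k}{k}=\prod_{i=1}^k\frac{n+i}{i}>\Bigl(\frac nk\Bigr)^k=2^km^k\ge m^{k+1}.
\]
Hence there are distinct factorizations $b=c_0\cdots c_k=c_0'\cdots c_k'$ with
$c_i\sim c_i'$ for all $i$. For some $j$ the prefixes $c_0\cdots c_j$ and
$c_0'\cdots c_j'$ are distinct. They are congruent, and so are the two
complementary suffixes. Thus
\[
  b=\alpha\beta\gamma,\qquad \beta\ne\e,\qquad
  \alpha\sim\alpha\beta,\qquad \gamma\sim\beta\gamma .
\]
Let $\ti b=\alpha\beta^N\gamma$. As $\beta^N\gamma\sim\beta\gamma$, we have
$\ti b\sim b$, and a cut of $\ti b$ in $\alpha$ is matched by the same cut of
$\alpha$ in $b$. Cuts in $\gamma$ are symmetric. Any other cut has the form
$\ti b'=\alpha\beta^i\beta'$, $\ti b''=\beta''\beta^j\gamma$ with
$\beta=\beta'\beta''$. It is matched by $b'=\alpha\beta'$ and
$b''=\beta''\gamma$.
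\end{proof}

\section{Pixton Splicing}\label{sec:pixton}

A \emph{Pixton rule} is a triple of words $(c,d;v)$, with \emph{sites} $c,d$
and \emph{bridge} $v$. From two words $x_1cy_1$ and $x_2dy_2$, the
\emph{parents}, it produces $x_1vy_2$. A \emph{splicing system} $(J,S)$ consists
of a finite set $J$ of axioms and a finite set $S$ of rules. Let $J_0=J$, and
let $J_{i+1}$ consist of $J_i$ and all words that rules in $S$ produce from
parents in $J_i$. The system generates the \emph{splicing language}
$L(J,S)=\bigcup_iJ_i$. The \emph{rank} of a word in this language is the least
$i$ for which it lies in $J_i$. So a word that is not an axiom has two parents
of smaller rank. Pixton~\cite{Pixton96} proved that $L(J,S)$ is regular and that
a finite automaton for it can be computed from $(J,S)$.

A rule \emph{respects} $L$ if everything it produces from parents in $L$ lies
in $L$. For the rule $(c,d;v)$ this says that
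\begin{equation}\label{eq:respect}
  \Pre(c)\,v\,\Suf(d)\sse L .
\end{equation}
All rules of a system respect the language it generates. Conversely, a system
with axioms in $L$ and rules that respect $L$ generates a subset of $L$. In
particular, a system for $L$ still generates $L$ after we add such axioms and
rules.

\begin{theorem}\label{thm:pixton}
Every Pixton splicing language $L$ is generated by the system $(I,R)$ with
$I=L\cap\Sig^{\le 2m}$ and
\[
  R=\{r\in\Sig^{<m}\times\Sig^{<m}\times\Sig^{\le 2m}\mid r\text{ respects }L\}.
\]
\end{theorem}

The system in \cite[Theorem~3.1]{KK} admits axioms shorter than $m^2+6m$, sites
shorter than $2m$, and bridges shorter than $m^2+10m$. It contains ours, so
that theorem follows.

\subsection{Modifying Rules}

\begin{lemma}\label{lem:rules}
Suppose that $(c,d;v)$ respects $L$. Then so do
\begin{enumerate}
\item[(a)] the rule $(pcy,xdq;pvq)$, for all words $p,q,x,y$;
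\item[(b)] every rule $(c',d';v')$ with $c'\sim c$, $d'\sim d$, and $v'\sim v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Whatever the rule in (a) produces, $(c,d;v)$ produces from the same parents.
For (b), note that \eqref{eq:respect} depends only on the classes of $c$, $d$,
and $v$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pixton}}

Let $L=L(J,S)$, and let $N$ exceed the length of every axiom in $J$ and of every
bridge in $S$. Put $K=L(I,R)$. We know that $K\sse L$.

\begin{lemma}\label{lem:pixton}
Let $\ti w=\ti w_1\cdots\ti w_h\in L$, where $h\ge1$ and $\abs{\ti w_i}\ge N$
for $1<i<h$. If $w_i\sim\ti w_i$ and $\abs{w_i}\le m$ for all $i$, then
$w_1\cdots w_h\in K$.
\end{lemma}

\begin{proof}
We use induction on the rank of $\ti w$ in $(J,S)$. If $h\le2$, then
$w_1\cdots w_h\in I$. Otherwise $\abs{\ti w}\ge N$, so $\ti w\notin J$. Hence
some rule $(c_0,d_0;v)\in S$ produces $\ti w=x_1vy_2$ from parents $x_1c_0y_1$
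and $x_2d_0y_2$ of smaller rank.

Take the largest $i<h$ such that $\ti w_i$ does not start to the right of the
start of $v$. Either $i+1=h$, or $\ti w_{i+1}$ starts after $v$ starts and is
longer than $v$. In both cases $v$ lies within $\ti w_i\ti w_{i+1}$, say
$\ti w_i\ti w_{i+1}=pvq$. With $c=pc_0y_1$ and $d=x_2d_0q$, the parents are
\[
  \ti w_1\cdots\ti w_{i-1}\,c \qquad\text{and}\qquad d\,\ti w_{i+2}\cdots\ti w_h .
\]
By induction, $w_1\cdots w_{i-1}\hat c$ and $\hat d\,w_{i+2}\cdots w_h$ lie in
$K$. By Lemma~\ref{lem:rules}, the rule $(c,d;\ti w_i\ti w_{i+1})$ respects $L$,
and hence $(\hat c,\hat d;w_iw_{i+1})\in R$. From these two words of $K$ the
latter rule produces $w_1\cdots w_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pixton}]
Write a given $w\in L$ as $w_1\cdots w_h$ with $\abs{w_i}=m$ for $i<h$ and
$\abs{w_h}\le m$. For $i<h$, Lemma~\ref{lem:one-sided} gives a word
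$\ti w_i\sim w_i$ of length at least $N$. Put $\ti w_h=w_h$. Then
$\ti w_1\cdots\ti w_h\in L$, and Lemma~\ref{lem:pixton} yields $w\in K$.
\end{proof}

\section{Classical Splicing}\label{sec:classical}

From here on a \emph{classical rule}, or simply a rule, is a quadruple
$(e,c;d,f)$. It acts exactly as the Pixton rule $(ec,df;ef)$ does. All notions
of Section~\ref{sec:pixton} therefore carry over, and by \eqref{eq:respect} the
rule respects $L$ if and only if
\begin{equation}\label{eq:respect4}
  \Pre(ec)\,ef\,\Suf(df)\sse L .
\end{equation}
Recall the number $n=\Oh(m\log m)$ from \eqref{eq:n}.

\begin{theorem}\label{thm:classical}
Every classical splicing language $L$ is generated by the system $(I,R)$ with
$I=L\cap\Sig^{<n+4m}$ and
\[
  R=\{r\in\Sig^{<2n+3m}\times\Sig^{<m}\times\Sig^{<m}\times\Sig^{<2n+3m}
      \mid r\text{ respects }L\}.
\]
\end{theorem}

This implies \cite[Theorem~4.1]{KK}, whose bounds were recalled in the
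introduction. Indeed, we have $m>\max\{2k-2,\,4k-8\}$. This is clear for $k=1$,
and for $k\ge2$ it follows from $m>2^{k-1}$. Therefore, for every $m$,
\[
  n+4m=(2k+4)m\le m^2+6m \qquad\text{and}\qquad 2n+3m=(4k+3)m\le m^2+10m,
\]
so the system of~\cite{KK} contains ours.

For the rest of this section let $L=L(J,S)$, and let $N\ge1$ exceed the length
of every axiom in $J$ and of every component of a rule in $S$. Put $K=L(I,R)$.
Again $K\sse L$, and we have to show that $L\sse K$.

\subsection{Modifying Rules}

We say that $pq$ is \emph{spliced from $pc$ and $dq$} if $S$ contains a rule
$(e_0,c_0;d_0,f_0)$ such that $e_0,d_0$ are suffixes of $p,d$ and $c_0,f_0$ are
prefixes of $c,q$, respectively. Every application of a rule in $S$ has this
form.

\begin{lemma}\label{lem:rules4}
Let $pq$ be spliced from $pc$ and $dq$. Let $e$ be a suffix of $p$ with $e=p$
or $\abs e\ge N$, and let $f$ be a prefix of $q$ with $f=q$ or $\abs f\ge N$.
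Then every rule whose components are congruent to those of $(e,c;d,f)$
respects~$L$.
\end{lemma}

\begin{proof}
Let $(e_0,c_0;d_0,f_0)\in S$ be the rule used. By the choice of $N$, the word
$e_0$ is a suffix of $e$ and $f_0$ is a prefix of $f$. So $(ec,df;ef)$ arises
from $(e_0c_0,d_0f_0;e_0f_0)$ as in Lemma~\ref{lem:rules}(a). Now apply
Lemma~\ref{lem:rules}(b).
\end{proof}

\subsection{Following a Derivation}

We shall split a word into a middle part $z$, made of blocks, and two margins
$x,y$. When a derivation of $xzy$ is read backwards, the margins are gradually
replaced by other words $s$ and $t$, over which we have no control. We do not
try to reproduce $s$ and $t$. By \eqref{eq:respect4}, a right parent enters the
question of whether a rule respects $L$ only through a set $\Suf(\cdot)$. So it
is enough to find a short substitute for $s$ that does not enlarge this set,
and likewise for $t$.

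\begin{lemma}\label{lem:main}
Let $w=xzy$, where $2m\le\abs x,\abs y<2m+n$ and $z=b_1\cdots b_h$ is a product
of $h\ge1$ words of length $n$. Assume that $K$ contains all words of $L$ that
are shorter than $w$.

Let $u$ be a suffix of $x$, let $v$ be a prefix of $y$, and let $s,t$ be words
with $suzvt\in L$. Then there are $s',t'\in\Sig^{<m}$ such that $s'uzvt'\in K$
and
\begin{enumerate}
\item[(i)] $\Suf(s'ub_1)\sse\Suf(sub_1)$, and $s'=\e$ if $s=\e$;
\item[(ii)] $\Pre(b_hvt')\sse\Pre(b_hvt)$, and $t'=\e$ if $t=\e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $s'=\hat s$ always satisfies (i), and $t'=\hat t$ always satisfies
(ii).

For each $b_i$ fix a word $\ti b_i$ as in Lemma~\ref{lem:block}, and let
$\ti z=\ti b_1\cdots\ti b_h$. Since $\ti z\sim z$, the word $\ti w=su\ti zvt$
lies in $L$. We use induction on the rank of $\ti w$ in $(J,S)$, with $\ti z$
fixed and $s,u,v,t$ varying. As $\abs{\ti w}\ge N$, this word is not an axiom.
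Hence $\ti w=pq$ is spliced from two words $pc,dq\in L$ of smaller rank. We
distinguish cases according to the position of the cut between $p$ and $q$.

\medskip\noindent
\emph{Case 1: $p$ is a proper prefix of $s$.}
Write $s=pg$. The induction hypothesis for $dq=(dg)u\ti zvt$ gives
$s',t'\in\Sig^{<m}$ that satisfy (ii) and
\[
  s'uzvt'\in K,\qquad \Suf(s'ub_1)\sse\Suf(dgub_1).
\]
By Lemma~\ref{lem:rules4} with $e=p$ and $f=gu\ti b_1$, the rule
$(p,c;d,gub_1)$ respects $L$. Since $pc\in L$, we have $\e\in\Pre(pc)$, so
\eqref{eq:respect4} gives $sub_1\Suf(dgub_1)\sse L$. Thus
$\Suf(dgub_1)\sse\Suf(sub_1)$. As $s\ne\e$, this proves (i).

\medskip\noindent
\emph{Case 2: $p=su_1$, where $u=u_1u_2$ and either part may be empty.}
The induction hypothesis for $dq=du_2\ti zvt$ gives $d',t'\in\Sig^{<m}$ that
satisfy (ii) and
\[
  d'u_2zvt'\in K,\qquad \Suf(d'u_2b_1)\sse\Suf(du_2b_1).
\]
By Lemma~\ref{lem:rules4} with $e=p$ and $f=u_2\ti b_1$, the rule
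$(\hat su_1,\hat c;d,u_2b_1)$ respects $L$. By the displayed inclusion and
\eqref{eq:respect4}, so does
\[
  r=(\hat su_1,\hat c;d',u_2b_1).
\]
As $\abs u<2m+n$, we have $r\in R$. The word $\hat su_1\hat c\sim pc$ lies in
$L$ and has length less than $\abs x+2m\le\abs w$, so it lies in $K$. From this
word and $d'u_2zvt'$ the rule $r$ produces $\hat suzvt'\in K$. Take
$s'=\hat s$.

\medskip\noindent
\emph{Case 3: the cut lies in $\ti z$.}
For some $i$ and some factorization $\ti b_i=\ti b'\ti b''$ we have
\[
  p=su\,\ti b_1\cdots\ti b_{i-1}\ti b',\qquad
  q=\ti b''\ti b_{i+1}\cdots\ti b_h\,vt .
\]
Choose $b_i=b'b''$ with $b'\sim\ti b'$ and $b''\sim\ti b''$, and put
\[
  p'=\hat su\,b_1\cdots b_{i-1}b'\sim p,\qquad
  q'=b''b_{i+1}\cdots b_h\,v\hat t\sim q .
\]
The words $p'\hat c\sim pc$ and $\hat dq'\sim dq$ lie in $L$. Their lengths are
less than $\abs{xz}+2m\le\abs w$ and $2m+\abs{zy}\le\abs w$, respectively, so
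both lie in $K$. Define a suffix $e'$ of $p'$ and a prefix $f'$ of $q'$ by
\[
  e'=\begin{cases} b_{i-1}b' & \text{if } i>1,\\ p' & \text{if } i=1,\end{cases}
  \qquad\qquad
  f'=\begin{cases} b''b_{i+1} & \text{if } i<h,\\ q' & \text{if } i=h.\end{cases}
\]
Both are shorter than $m+(2m+n)+n=2n+3m$. The word $e'$ is congruent to
$\ti b_{i-1}\ti b'$ or to $p$, and $f'$ is congruent to $\ti b''\ti b_{i+1}$ or
to $q$. By Lemma~\ref{lem:rules4}, the rule $(e',\hat c;\hat d,f')$ respects
$L$, and so it belongs to $R$. From $p'\hat c$ and $\hat dq'$ it produces
$p'q'=\hat suzv\hat t\in K$. Take $s'=\hat s$ and $t'=\hat t$.

\medskip
In the remaining cases, $q$ is a proper suffix of $t$, or $q=v_2t$ for a suffix
$v_2$ of $v$. The hypotheses, the claim, and the set $R$ are symmetric with
respect to left and right, and these cases are the mirror images of Cases~1
and~2.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:classical}}

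\begin{proof}
We show by induction on $\abs w$ that every $w\in L$ lies in $K$. If
$\abs w<n+4m$, then $w\in I$. Otherwise, division of $\abs w-4m$ by $n$ with
remainder gives a factorization $w=xzy$ as in Lemma~\ref{lem:main}. Apply that
lemma with $u=x$, $v=y$, and $s=t=\e$. Then $s'=t'=\e$, and so $w\in K$.
\end{proof}

\section{Decidability}\label{sec:decidability}

We recover the decidability results of \cite[Corollary~5.2]{KK}.

\begin{corollary}
For classical splicing as well as for Pixton splicing, there is an algorithm
that decides whether a given regular language is a splicing language and, if
it is, outputs a system that generates it.
\end{corollary}

\begin{proof}
Compute $m$ from an automaton for $L$. Automata for the sets $\Pre(c)$ and
$\Suf(d)$ can be computed as well, so conditions \eqref{eq:respect} and
\eqref{eq:respect4} are decidable inclusions between regular languages. We can
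therefore list the system $(I,R)$ of Theorem~\ref{thm:classical} or
Theorem~\ref{thm:pixton}. By these theorems, $L$ is a splicing language if and
only if $L=L(I,R)$. Pixton's construction~\cite{Pixton96} provides an automaton
for $L(I,R)$, and equivalence of finite automata is decidable.
\end{proof}

\section*{Final Remarks}

Over a fixed alphabet, the system to be tested now has size $2^{\Oh(m\log m)}$
for classical splicing and $2^{\Oh(m)}$ for Pixton splicing, in place of
$2^{\Oh(m^2)}$. There is little room for further shortening the axioms. The
language $\{a^j\}$ over $\{a\}$ has $m=j+2$, and its only word must be an axiom
of any system that generates it.

The logarithm in Theorem~\ref{thm:classical} comes from Lemma~\ref{lem:block}
alone, since the proof of the theorem works for any block length $n$ for which
that lemma holds. We do not know whether a block length linear in $m$ always
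suffices.

\end{document}
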